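# Attainable phase accuracy of displaced squeezed vacuum probes: angle dependence, mode threshold and a near-optimal constant

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the smallest error with which displaced squeezed vacuum (DSV) states of mean photon number $N$ can estimate a completely unknown phase, using any measurement. For one mode with a fixed phase-sensitive parameter $\psi=\phi-\theta/2$, the optimal variance is asymptotically $\ln N/(4N^2\sin^4\psi)$. Over all Gaussian probes of two, three and four modes, it is $3/(32N^2)$ times the two-, three- and fivefold iterated logarithm of $N$. Five modes are necessary and sufficient for Heisenberg scaling. Six identical DSV states attain a variance below $1.916/N^2$ over the full period, which is within $0.6\%$ of the smallest root-mean-square error allowed for any quantum state.

## 1. INTRODUCTION

Quantum metrology asks how accurately a parameter can be inferred with given resources. For an optical phase and $N$ photons on average, coherent light gives a variance of order $1/N$, while nonclassical light can reach the Heisenberg scaling $1/N^2$ [1]. If the phase is completely unknown, the smallest variance over all states and measurements is asymptotically $k_C^2/N^2$ [2,3]. Here $k_C^2=4|z_A|^3/27=1.8936\ldots$ and $z_A$ is the first zero of the Airy function.

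The state that attains this limit is not Gaussian, and much work has gone into optimizing the quantum Fisher information of Gaussian probes instead [4–6]. Tao *et al.* [7] studied the DSV state $D(|\alpha|e^{i\phi})S(re^{i\theta})|0\rangle$ as a function of $\psi=\phi-\theta/2$. They compared its Cramér–Rao bound with Hofmann's limit [8]. They concluded that large displacement and squeezing approach the ultimate limit for $\pi/2\le\psi<3\pi/4$, and that the squeezed vacuum is optimal for $3\pi/4<\psi\le\pi$.

Both quantities in that comparison are lower bounds, however, and need not be reached with a fixed photon budget. What accuracy can a Gaussian probe actually attain? The two closest results concern special families.

- Collett [9] found the optimal variance $\ln N/(4N^2)$ for one mode at $\psi=\pi/2$; see also [10].
- Bagan, Monras and Muñoz-Tapia [11] treated identical squeezed vacua, which determine the phase only modulo $\pi$. Heisenberg scaling then needs five copies, and the best variance is $2/N^2$, with eight copies.

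More recently, Ref. [12] derived a lower bound for a family of two-stage Gaussian protocols on the full period. Reference [13] analyzed repeated homodyne detection of squeezed vacuum within a narrow phase window, which is a different task. None of these works determines the attainable error over all Gaussian probes with a given number of modes.

In this work we find that error to leading order for up to four modes, and to within $1.2\%$ for six or more. Write $\ln_j$ for the $j$-fold iterated logarithm.

| Probe | $N^2\times$ optimal variance as $N\to\infty$ |
|---|---|
| one mode, fixed $\psi$ | $\ln N/(4\sin^4\psi)$ |
| two modes | $\frac3{32}\ln_2N$ |
| three modes | $\frac3{32}\ln_3N$ |
| four modes | $\frac3{32}\ln_5N$ |
| five modes | bounded |
| six or more modes | between $1.8936$ and $1.916$ |

The first row at $\psi=\pi/2$ is Collett's law, and the lower bound in the last row is that of [2,3]. The threshold of five modes was known for identical squeezed vacua modulo $\pi$ [11]; we prove it for all Gaussian states and the full period. To our knowledge the remaining entries are new. Our constructions use two earlier ideas: combining probes smooths the photon-number distribution [14], and differently squeezed probes can be cascaded [15].

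Section 2 defines the attainable error and describes the photon statistics of DSV states. Section 3 treats one mode, then two to four modes, then five or more. Section 4 concludes.

## 2. THEORY

### A. Attainable accuracy limit

All $m$ modes of the probe undergo the lossless shift $e^{i\varphi\hat n}$, where $\hat n$ is the total photon number. As in [7], an external phase reference is available. The phase $\varphi$ is uniform on $[0,2\pi)$, and the variance of an estimate $\tilde\varphi$ is the average of $4\sin^2[(\tilde\varphi-\varphi)/2]$.

Let the total photon number $X$ of a pure probe have distribution $p_n$, with $p_n=0$ for $n<0$. The minimum variance over all measurements and estimators is [11,16]

$$
\mathcal V(X)=\mathcal V(p)=\sum_{n\in\mathbb Z}\left(\sqrt{p_n}-\sqrt{p_{n-1}}\right)^2 .\tag{1}
$$

A covariant measurement attains this value at every $\varphi$.

Let $\mathcal V_m(N)$ be the infimum of (1) over pure $m$-mode Gaussian states with $\mathbb EX\le N$. Such a state is a product of DSV states followed by a passive linear network [17]. The network conserves $\hat n$, so we may take $X$ to be a sum of $m$ independent DSV photon numbers. We write $Q=N^2\mathcal V$. The letters $c,C$ denote positive constants independent of $N$.

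We also apply (1) to unnormalized nonnegative sequences, and use three properties.

**(P1)** The function $(\sqrt x-\sqrt y)^2$ is convex and homogeneous. Hence $\mathcal V$ is homogeneous and subadditive, and $\mathcal V(p)\le2\sum p_n$. We may therefore bound $\mathcal V$ separately on disjoint events and add the results. Adding an independent integer variable to $X$ cannot increase $\mathcal V$.

**(P2)** The triangle inequality gives $\sqrt{\mathcal V(p)}\le\sqrt{\mathcal V(p')}+2\|\sqrt p-\sqrt{p'}\|_2$. By convexity, the last norm does not increase when $p$ and $p'$ are convolved with the same distribution.

**(P3)** For a complex sequence $h$, the Cauchy–Schwarz inequality applied to $\sum h_n(p_{n-1}-p_n)$ gives

$$
|\mathbb E(h_{X+1}-h_X)|^2\le2\,\mathcal V\;\mathbb E\left(|h_X|^2+|h_{X+1}|^2\right).\tag{2}
$$

Let $G(z)=\mathbb Ez^X$. The choices $h_n=n-\mathbb EX-\frac12$ and $h_n=z^n$, with $|z|\le1$, yield

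$$
\mathcal V\ge\frac1{4\operatorname{Var}X+1},\tag{3}
$$

$$
\mathcal V\ge\frac{|1-z|^2|G(z)|^2}{4G(|z|^2)}.\tag{4}
$$

Inequality (3) is the counterpart of the Cramér–Rao bound. Inequality (4) detects edges and oscillations of $p_n$, which the variance does not see.

### B. Photon statistics of the DSV state

For one mode put

$$
\tau=\tanh r,\qquad L=\frac1{1-\tau},\qquad \nu=L-1,
$$

$$
\kappa=(1-\tau)|\alpha|^2\sin^2\psi,\qquad b=(1+\tau)|\alpha|^2\cos^2\psi .
$$

Thus $\kappa$ measures displacement along the antisqueezed axis, and $b$ measures displacement along the squeezed axis. Summing the photon distribution [18] with Mehler's formula gives

$$
G(z)=\sqrt{\frac{1-\tau^2}{1-\tau^2z^2}}\,
\exp\left[-\kappa\frac{1-z}{1-\tau z}-b\frac{1-z}{1+\tau z}\right].\tag{5}
$$

The mean is $\bar n=|\alpha|^2+\sinh^2r$. The variance is $|\alpha|^2(e^{2r}\sin^2\psi+e^{-2r}\cos^2\psi)+\frac12\sinh^22r$, which is Eq. (9) of [7]. Since $e^{2r}=2L-1$, the quantity $k=\kappa+\frac12$ satisfies

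$$
kL\le\bar n+1,\qquad \operatorname{Var}X\le2kL^2+\bar n.\tag{6}
$$

Let $\pi_n(x)=e^{-x}x^n/n!$ and $\gamma_j(x)=x^{j-1}e^{-x}/\Gamma(j)$. Let $B_j$ be the negative binomial variable with generating function $[(1-\tau)/(1-\tau z)]^j$. Its distribution is $\int\gamma_j(x)\pi_n(\nu x)\,dx$, and $B_0=0$.

For $\tau>0$, the $\kappa$ factor in (5) is itself a probability generating function. Consequently, in distribution,

$$
X=Y+B_K,\qquad K\sim\text{Poisson}(\lambda),\qquad \lambda=\frac\kappa\tau=\frac{|\alpha|^2\sin^2\psi}{\nu}.\tag{7}
$$

Here $Y$ is independent of $(K,B_K)$ and is the photon number of the DSV state with the same $\tau$ and $b$ but with $\kappa=0$.

**Lemma 1.**

(a) Let $f$ be a nonnegative combination, of finite mass, of densities $\gamma_j$ with $j\ge5/2$. Then $p_n=\int f(x)\pi_n(\nu x)\,dx$ satisfies

$$
\mathcal V(p)\le\frac1{4\nu^2}\int f\left|\frac{f'}f\right|^2+\frac1{\nu^{9/4}}\int f\left|\frac{f'}f\right|^{9/4}.\tag{8}
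$$

(b) $\mathcal V(B_j)\le1/[(j-2)\nu^2]$ for $j\ge3$.

(c) Suppose $\lambda\to\infty$ and $\lambda=O(\ln\nu)$. The part of the distribution of $B_K$ on the event $K\ge3$ has $\mathcal V\le(1+o(1))/(8\lambda\nu^2)$.

*Proof.* Integration by parts gives $p_n-p_{n-1}=\nu^{-1}\int f'(x)\pi_n(\nu x)\,dx$. So $t_n=1-p_{n-1}/p_n$ is an average of $f'/(\nu f)$, and $\mathcal V=\sum p_n(1-\sqrt{1-t_n})^2$. For $t\le1$,

$$
(1-\sqrt{1-t})^2=\frac{t^2}{(1+\sqrt{1-t})^2}\le\min\left\{t^2,\ \tfrac14t^2+|t|^{9/4}\right\}.
$$

Jensen's inequality proves (a). It also proves (b), because $\int(\gamma_j')^2/\gamma_j=1/(j-2)$.

For (c), take $f=\sum_{j\ge3}\pi_j\gamma_j$ with $\pi_j=\pi_j(\lambda)$. We have $\gamma_j'=\gamma_{j-1}-\gamma_j$ and

$$
\pi_j\gamma_{j-1}=\frac{j-1}x\,\pi_j\gamma_j=\frac\lambda j\,\pi_{j-1}\gamma_{j-1}.
$$

Use the first form for $j=3$ and the average of the two forms for $j\ge4$. This gives $f'=\sum_{j\ge3}\pi_j\gamma_j\sigma_j$, where

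$$
\sigma_j=(1+\mathbf 1_{j=3})\frac{j-1}{2x}+\frac\lambda{2(j+1)}-1 .
$$

By Jensen's inequality we may replace $f'/f$ by $\sigma_K$ in (8). For $j\ge4$,

$$
\int\gamma_j\sigma_j^2=\frac1{4(j-2)}+\frac14\left(\frac\lambda{j+1}-1\right)^2 .
$$

The variable $K$ has variance $\lambda$, and $|K-\lambda|\le\lambda^{2/3}$ except with probability $O(e^{-c\lambda^{1/3}})$. Each of the two terms therefore averages to at most $(1+o(1))/(4\lambda)$. The term $j=3$ contributes $O(\lambda^5e^{-\lambda})$. The second integral in (8) is $O(\lambda^{9/4})$, so its contribution is negligible. ∎

## 3. RESULTS

### A. Under a fixed phase-sensitive parameter

Let $\mathcal V_1(N,\psi)$ be the optimum over $r$ and $|\alpha|$ at a given $\psi$.

**Theorem 1.** *For every fixed $\psi$ with $\sin\psi\ne0$,*

$$
\mathcal V_1(N,\psi)=(1+o(1))\frac{\ln N}{4N^2\sin^4\psi}.\tag{9}
$$

*If $\sin\psi=0$, then $N^2\mathcal V_1(N,\psi)/\ln N\to\infty$. Moreover, $\mathcal V_1(N)=(1+o(1))\ln N/(4N^2)$.*

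*Proof of the upper bound.* Take $\lambda=2\ln N+2\ln_2N$ and choose $\nu$ so that $\bar n=N$. Then $\lambda\nu=(1+o(1))N\sin^2\psi$, and $\Pr(K\le2)\le\lambda^2e^{-\lambda}=O(N^{-2})$. Apply (7), (P1) and Lemma 1(c).

*Proof of the lower bound.* Suppose $Q=O(\ln N)$, and allow $\psi$ to depend on $N$. Equations (3) and (6) give $cN/\ln N\le L\le2(N+1)$ and $\kappa=O(\ln N)$. Together with $\kappa L\le N\sin^2\psi$, they also give

$$
Q\sin^4\psi\ge(1-o(1))\frac{\kappa^2}{8k}.\tag{10}
$$

We show that, for every fixed $\eta\in(0,1/10)$,

$$
\mathcal V\ge c\,e^{-\kappa}N^{-4\eta}.\tag{11}
$$

This forces $\kappa\ge(2-o(1))\ln N$, which is impossible if $\sin\psi=0$. The other lower bounds then follow from (10).

Put

$$
T(z)=\frac{1-\tau z}{1+\tau z},\qquad y=\frac{b(1+\tau)}\tau=O(N),\qquad \delta=N^{\eta-1},\qquad \delta_0=T(1)=o(\delta).
$$

Define $\rho\in(0,1)$ by $T(\rho)=\delta$. For $|z|\le\rho$ we have $(1-z)/(1-\tau z)=1+O(1/(L\delta))$, and $k/(L\delta)\to0$. Thus (5) gives, uniformly on this disk,

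$$
(1-z)G(z)=(1+o(1))\,e^{-\kappa}\sqrt{(1-\tau^2)T(z)}\;e^{y[\delta_0-T(z)]/2}.\tag{12}
$$

Since $T(z)=\tanh[-\frac12\ln(\tau z)]$, we have $T(\rho^2)=2\delta-\delta_0+O(\delta^3)$. Hence

$$
G(\rho^2)\le(1+o(1))\,e^{-\kappa}e^{y(\delta_0-\delta)}.\tag{13}
$$

If $y<\delta$, apply (4) at $z=-\rho$, where $T=1/\delta$. This gives $\mathcal V\ge ce^{-\kappa}/(L\delta)$, which implies (11).

If $y\ge\delta$, write $z=\rho e^{it}$ and $v=\tan(t/2)$. Let $I\subset(0,\pi)$ be the interval on which $v_0\le v\le2v_0$, where $v_0^2=N^{-\eta}/(y\delta)$. Then $v_0\ge cN^{-\eta}$ and $\delta v_0\le N^{-\eta/2}$. On $I$,

$$
T=\frac{\delta-iv}{1-i\delta v}=\delta-iv+O(\delta v^2),\qquad y\delta v^2\to0 .
$$

Choose $h_n=\int_Iz^ne^{-iyv/2}dt$ in (2). By (12), the function $(1-z)G(z)e^{-iyv/2}$ has argument $-\pi/4+o(1)$ on $I$. Since $dt=2\,dv/(1+v^2)$,

$$
|\mathbb E(h_{X+1}-h_X)|^2\ge\frac cL\,e^{-2\kappa}e^{y(\delta_0-\delta)}\frac{v_0^3}{(1+v_0^2)^2}.
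$$

Van der Corput's lemma [19] states that $|\int_Ie^{i\Theta}dt|\le8M^{-1/2}$ whenever $|\Theta''|\ge M$ on $I$. For $\Theta=nt-yv/2$ we have $|\Theta''|=yv(1+v^2)/4$. Therefore

$$
|h_n|^2\le\frac{C\rho^{2n}}{yv_0(1+v_0^2)}.
$$

Equations (2) and (13) now give

$$
\mathcal V\ge c\,e^{-\kappa}\,\frac{yv_0^2}L\,\frac{v_0^2}{1+v_0^2}\ge c\,e^{-\kappa}N^{-4\eta}.\qquad∎
$$

The attainable accuracy has the period $\pi$ found in [7], but it has no transition at $\psi=3\pi/4$. That angle costs a factor of four in variance. The squeezed vacuum contains only even photon numbers, so it has $\mathcal V=2$, the value for a random guess.

### B. Under a budget of two, three or four modes

**Theorem 2.** *Let $\ell=2,3,5$ for $m=2,3,4$, respectively. Then*

$$
\mathcal V_m(N)=\left(\frac3{32}+o(1)\right)\frac{\ln_\ell N}{N^2}.\tag{14}
$$

*Proof of the lower bound.* We may assume $Q\le\ln_\ell N$. Order the modes so that $k_1\le\dots\le k_m$, and set $k_{m+1}=N+1\ge k_m$. By (6), $\operatorname{Var}X\le2(N+m)^2/k_1+N$. Hence (3) gives

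$$
k_1\le(8+o(1))\,Q.\tag{15}
$$

For a single mode and $z=1-s\in(0,1)$, Eq. (5) gives

$$
\frac{G(z)^2}{G(z^2)}=\frac{\sqrt{(1-\tau^2)(1-\tau^2z^4)}}{1-\tau^2z^2}\,e^{-\kappa D_\tau-bD_{-\tau}},
\qquad D_\tau=\frac{s^2(1+\tau z)}{(1-\tau z)(1-\tau z^2)}.
$$

The prefactor is at least $(1+sL)^{-1/2}$. Also $D_\tau\le\min(1,2s^2L^2)$ and $D_{-\tau}\le s^2$. The ratio is multiplicative over modes, so (4) gives

$$
\mathcal V\ge\frac{s^2}4\prod_{j=1}^m(1+sL_j)^{-1/2}\exp\left[-\kappa_j\min(1,2s^2L_j^2)-b_js^2\right].
$$

Take $s=u/N$ with $u=\sqrt{k_{i+1}}$. Then $sL_j\le2u/k_j$ and $\sum b_js^2\le4$. Each factor with $j>i$ is at least $c$, and each factor with $j\le i$ is at least $cu^{-1/2}e^{-k_i}$. It follows that

$$
\left(1-\frac i4\right)\ln k_{i+1}\le i\,k_i+\ln Q+C,\qquad 1\le i\le m.\tag{16}
$$

For $i=m=4$ this gives no information, and we use a different test function. Put $\tau_*=1-1/(4N)\ge\tau_j$. Raising $\tau_j$ to $\tau_*$ in the square-root factor of (5) amounts to adding an independent variable. Indeed, the logarithm of the ratio of the two factors has nonnegative nonconstant Taylor coefficients.

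Make this change in all four square-root factors, and call the resulting variable $X'$. By (P1), $\mathcal V(X')\le\mathcal V(X)$. Let $n_0=\sum_jb_j/(1+\tau_j)$ and $\Lambda(u)=\mathbb Ee^{-u(X'-n_0)}$. At $z=e^{-u}$, the $b$ terms in the exponent of (5) sum to $-n_0u+O(Nu^2)$. Therefore

$$
c\,e^{-4k_4}\le(uN)^2\Lambda(u)\le C\qquad\text{for }1/N\le u\le2/\sqrt N .
$$

With $h_n=\int_{1/N}^{1/\sqrt N}e^{-u(n-n_0)}du$, we obtain

$$
\mathbb E(h_{X'}-h_{X'+1})=\int(1-e^{-u})\Lambda(u)\,du\ge c\,e^{-4k_4}\frac{\ln N}{N^2},
$$

$$
\mathbb Eh_{X'+1}^2\le\mathbb Eh_{X'}^2=\iint\Lambda(u+u')\,du\,du'\le C\frac{\ln N}{N^2}.
$$

Inequality (2) gives $Q\ge ce^{-8k_4}\ln N$, so $k_4\ge c\ln_2N$.

For $m=2,3$, the case $i=m$ of (16) gives $k_m\ge c\ln N$. Descending through (16), we find $k_2\ge c\ln_{\ell-1}N$ in all three cases. The case $i=1$ then gives $k_1\ge(\frac34-o(1))\ln_\ell N$, and (15) completes the proof. ∎

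The matching construction needs two smoothing estimates.

**Lemma 2.** *Let $S$ be the photon number of a squeezed vacuum with parameter $L$. Let $B_j$ be independent of $S$, with parameter $\nu'\ge1$ and integer $j\ge6$. If $1\le w\le\min(L,\nu'\sqrt j)$, then*

$$
\mathcal V(S+B_j)\le C\left(w^{-3/2}L^{-1/2}+\nu'^{-3}\right).
$$

*Proof.* The variable $B_j$ is a sum of $j$ geometric variables, each with generating function

$$
\frac{1-\tau'}{1-\tau'z}=\left[\frac{2\tau'}{1+\tau'}\,\frac{1+z}2+\frac{1-\tau'}{1+\tau'}\right]\frac{1-\tau'^2}{1-\tau'^2z^2}.
$$

So three of them supply an independent fair bit, except with probability at most $\nu'^{-3}$. By Lemma 1(b), the sum of the other $j-3$ has $\mathcal V\le6/w^2$.

The distribution of $S$ plus the bit is $s_{2i}=s_{2i+1}=\frac12\sqrt{1-\tau^2}\binom{2i}i(\tau/2)^{2i}$. It satisfies $s_n\le C[L(n+1)]^{-1/2}$ and, for $n\ge1$,

$$
|\sqrt{s_n}-\sqrt{s_{n-1}}|\le\sqrt{s_{n-1}}\left(\frac1n+\frac1L\right).
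$$

With $\chi_n=\min(1,n/w)$, it follows that

$$
\mathcal V(\chi^2s)\le C\sum_ns_n\left[(n+w)^{-2}+L^{-2}\right]\le Cw^{-3/2}L^{-1/2}.
$$

The remainder $(1-\chi^2)s$ has mass at most $C\sqrt{w/L}$. After convolution with the other $j-3$ variables, its contribution is at most $6/w^2$ times that mass. Property (P1) finishes the proof. ∎

**Lemma 3.** *Consider four modes with the same $L\ge2$, with every $\kappa_j=0$ and with $\sum b_j=L$. Then $\mathcal V\le C(\ln L)^4/L^2$.*

*Proof.* Put $q_n=p_n-\tau^2p_{n-2}$. By (5), $q_n/(1-\tau^2)$ is the photon distribution of two such modes with the same total $b$. The $b$ factor has modulus at most one on $|z|=1$. Fourier inversion therefore gives

$$
0\le q_n\le\frac{(1-\tau^2)^2}{2\pi}\int_0^{2\pi}\frac{dt}{|1-\tau^2e^{2it}|}\le\varepsilon:=\frac{C\ln L}{L^2}.
$$

Differentiating $(1-\tau^2z^2)G(z)$ and comparing coefficients gives

$$
L(1+\tau)(p_n-\tau p_{n-1})=(n+1)q_{n+1}+\tau nq_n-2\tau^2(p_{n-1}+\tau p_{n-2}).
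$$

Let $P_n=p_n+p_{n-1}$. Since $\tau^2p_{n-2}\le p_n$,

$$
|p_n-p_{n-1}|\le\frac{n+1}L(q_n+q_{n+1})+\frac3LP_n .
$$

We claim that, with the convention $0/0=0$,

$$
(\sqrt{p_n}-\sqrt{p_{n-1}})^2\le C\left(1+\frac nL\right)^2\left(\frac{q_n^2}{p_n}+\frac{q_{n+1}^2}{p_{n+1}}\right)+\frac{CP_n}{L^2}.\tag{17}
$$

If $q_{n+1}\le P_n$, then $p_{n+1}\le2P_n$, and (17) follows because its left side is at most $(p_n-p_{n-1})^2/P_n$. Otherwise $p_{n+1}\le2q_{n+1}$, and the left side is at most $P_n\le2q_{n+1}^2/p_{n+1}$.

Next, $q_n\le\min(p_n,\varepsilon)$ implies

$$
\frac{q_n^2}{p_n}\le\frac{2\varepsilon q_n}{p_n+\varepsilon}\le2\varepsilon\ln\frac{p_n+\varepsilon}{\tau^2(p_{n-2}+\varepsilon)}.
$$

Let $n_*=\lceil4L\ln L\rceil$. The sum of the right side over $n\le n_*+1$ telescopes to $O(\varepsilon\ln L)$. By (17), the terms $n\le n_*$ contribute $O((\ln L)^4/L^2)$ to $\mathcal V$. The remaining terms contribute at most

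$$
2\Pr(X\ge n_*)\le2\tau^{n_*/2}G(\tau^{-1/2})=O(L^{-2}).\qquad∎
$$

*Proof of the upper bound in Theorem 2.* Fix $\eta>0$. Set $\lambda_m=40\ln N$ if $m=2,3$, and $\lambda_4=40\ln_2N$ if $m=4$. Define

$$
\lambda_j=40\ln\lambda_{j+1}\ \ (2\le j<m),\qquad
\lambda_1=\left(\tfrac34+\eta\right)\ln\lambda_2,\qquad
\nu_j=\frac N{\lambda_1\lambda_j}\ \ (j\ge2).
$$

Take all $b_j=0$, except that $b_4=L_4$ when $m=4$. Choose $\nu_1$ so that $\mathbb EX=N$. The modes $j\ge2$ use $O(N/\lambda_1)$ photons, so $\lambda_1\nu_1=(1+o(1))N$.

Apply (7) to each mode, and split according to the Poisson counts $K_j$. We use the Chernoff bound $\Pr(K_j<\lambda_j/2)\le e^{-\lambda_j/8}$. By (P1), $Q$ is at most the sum of the following contributions.

1. Suppose $K_1\ge3$. By Lemma 1(c), the contribution is at most $(1+o(1))\lambda_1/8$.

2. Suppose $K_1\le2$ and $K_2\ge\lambda_2/2$. This has probability at most $\lambda_1^2e^{-\lambda_1}$. Apply Lemma 2 with $S=Y_1$ and $w=\nu_2\sqrt{\lambda_2/2}$. The contribution is $O(\lambda_1^4e^{-\lambda_1}\lambda_2^{3/4})=O(\lambda_1^4\lambda_2^{-\eta})=o(1)$.

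3. Suppose $K_1\le2$ and the first index $j\ge2$ with $K_j\ge\lambda_j/2$ is at least $3$. For each such $j$ this has probability at most $e^{-\lambda_{j-1}/8}=\lambda_j^{-5}$. By Lemma 1(b), the contribution is $O(\lambda_1^2\lambda_j^{-4})=o(1)$.

4. In the remaining case $K_m<\lambda_m/2$. For $m=2,3$ this has probability at most $N^{-5}$, which is negligible. For $m=4$ it has probability at most $(\ln N)^{-5}$. Since $\tau_4$ is the smallest $\tau_j$, the comparison of square-root factors used above shows that $\sum Y_j$ is the variable of Lemma 3 plus an independent one. The contribution is $O(\lambda_1^2\lambda_4^2/\ln N)=o(1)$.

Finally, $\ln\lambda_2=(1+o(1))\ln_\ell N$. Letting $\eta\to0$ proves (14). ∎

The jump from $\ln_3$ to $\ln_5$ occurs because four modes miss Heisenberg scaling only by logarithms even before any cascade is used (Lemma 3).

Mixed Gaussian probes do no better for $m\le4$. They are mixtures of pure Gaussian states, so their variance is at least the average of the pure-state optima. Monotonicity and Theorems 1 and 2 give $\mathcal V_m(x)\ge(1-o(1))\mathcal V_m(N)(3-2x/N)$ for all $x\ge0$. Averaging over the photon number $x$ of the components preserves the leading term.

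### C. Under a budget of five or more modes

Take $m$ identical DSV states with

$$
|\alpha|^2\sin^2\psi=\frac{4\nu}m,\qquad |\alpha|^2\cos^2\psi=\frac\tau{(1+\tau)^2},\tag{18}
$$

and choose $r$ so that the total mean photon number is $N$. Each copy then carries about a quarter of a photon of displacement along its squeezed axis.

**Theorem 3.** *The probe (18) has $\mathcal V=O(N^{-2})$ for $m=5$. For $m=6$ it has $\mathcal V<1.916/N^2$ for all sufficiently large $N$. Consequently, Gaussian probes with a fixed number of modes attain Heisenberg scaling if and only if $m\ge5$. For every $m\ge6$,*

$$
1.8936\le\liminf_{N\to\infty}N^2\mathcal V_m(N)\le\limsup_{N\to\infty}N^2\mathcal V_m(N)<1.916.\tag{19}
$$

*Proof.* Necessity of five modes follows from Theorems 1 and 2, and the lower bound in (19) is the universal one [2,3]. Extra modes can be left empty, so it remains to treat $a=m/2\in\{5/2,3\}$.

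By (7), $X=Y+B_K$ with $K\sim\text{Poisson}(4)$, and $N=(a+4)\nu+O(1)$.

*Step 1: $Y$ is close to $B_a$.* The generating function of $Y$ is

$$
\left(\frac{1-\tau}{1-\tau z}\right)^a\frac{H(\tau z)}{H(\tau)},\qquad H(\zeta)=(1+\zeta)^{-a}e^{-2a/(1+\zeta)}.
$$

The second condition in (18) was chosen so that $H'(1)=0$. Define

$$
R(\zeta)=(1-\zeta)^{-a}\left[\frac{H(\zeta)}{H(1)}-1\right]=\sum_nR_n\zeta^n .
$$

Consider the circle $|\zeta|^2=1-1/M$, with $M\ge2$. On its right half,

$$
|R|^2\le C|1-\zeta|^{4-2a}\le CM^{a-1/2}.
$$

On its left half, $|R|\le C(1+|H|)$. The identity $2\operatorname{Re}\frac1{1+\zeta}=1+\frac{1-|\zeta|^2}{|1+\zeta|^2}$ gives $|H|^2\le C\min(|1+\zeta|^{-2a},M^a)$. The integral of this bound over the half circle is $O(M^{a-1/2})$. Parseval's identity now yields

$$
\sum_{n\le M}R_n^2\le CM^{a-1/2}.\tag{20}
$$

Let $p$ and $s$ be the distributions of $Y$ and $B_a$. Put $\tilde p=pH(\tau)/H(1)$, and note that $H(\tau)/H(1)=1+O(L^{-2})$. We have $\tilde p_n-s_n=L^{-a}\tau^nR_n$ and $s_n\ge cL^{-a}\tau^n(n+1)^{a-1}$. Summing over dyadic blocks with (20) gives

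$$
\|\sqrt{\tilde p}-\sqrt s\|_2^2\le\sum_n\frac{(\tilde p_n-s_n)^2}{s_n}
\le CL^{-a}\sum_n\frac{\tau^nR_n^2}{(n+1)^{a-1}}\le CL^{1/2-a}.
$$

By (P2),

$$
\sqrt{\mathcal V(X)}\le\sqrt{\mathcal V(B_{a+K})}+O(L^{1/4-a/2}).\tag{21}
$$

Apply Lemma 1(a) to $f=\sum_j\pi_j(4)\gamma_{a+j}$. Its score is $f'/f=\mathbb E[(a+K-1)/x-1\mid x]$, where $x$ has density $\gamma_{a+K}$ given $K$. This score has a finite moment of order $9/4$, because $a>9/4$. Therefore

$$
\mathcal V(B_{a+K})\le\frac{J+o(1)}{4\nu^2},\qquad J=\int\frac{f'^2}f<\infty .
$$

For $m=5$, the last term of (21) is $O(1/N)$, so $\mathcal V=O(N^{-2})$. For $m=6$ it is $o(1/N)$, so $\limsup Q\le49J/4$.

*Step 2: a bound on $J$ for $m=6$.* Given $K$, the variable $x$ has mean and variance $K+3$, and

$$
\mathbb E[x^{-1}\mid K]=\frac1{K+2},\qquad \mathbb E[x^{-2}\mid K]=\frac1{(K+1)(K+2)}.\tag{22}
$$

Given $x$, the probability of $K=j$ is proportional to $(4x)^j/[j!(j+2)!]$. With $U=4/(K+3)$, shifting the summation index gives

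$$
\mathbb E[K(K+2)\mid x]=4x,\qquad \mathbb E[K/x\mid x]=\mathbb E[U\mid x]=:g(x).\tag{23}
$$

Put $\mu=\mathbb EU=(5-e^{-4})/8$ and $\beta=\mathbb EU^2$. Elementary Poisson sums give $\mathbb E(K+1)^{-1}=2\mu-1$ and $\mathbb E(K+2)^{-1}=(1-\mu)/2$. The score is $2/x+g-1$ and has mean zero. Hence

$$
J=4\,\mathbb E\frac{1+K}{x^2}+\mathbb Eg^2-1=1-2\mu+\mathbb Eg^2 .
$$

By (23), the variables

$$
W_1=\frac Kx-U,\qquad W_2=K+4-xU-\frac{K(K+2)}x
$$

have zero mean given $x$. Jensen's inequality therefore gives

$$
\mathbb Eg^2\le\mathbb E\,(U+0.36\,W_1+0.03\,W_2)^2 .
$$

Equation (22) and partial fractions give the required moments:

$$
\mathbb EUW_1=7\mu-4-\beta,\qquad \mathbb EUW_2=0,
$$

$$
\mathbb EW_1^2=\beta+6-10\mu,\qquad \mathbb EW_1W_2=3\mu-2,\qquad \mathbb EW_2^2=12\mu-6 .
$$

Substituting, we obtain

$$
J\le0.4096\,\beta+1.8196\,\mu-1.151,\tag{24}
$$

where the decimal coefficients are exact.

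We have $\mu<0.622711$ and $\beta=16e^{-4}\sum_j4^j/[j!(j+3)^2]$. The terms with $j\le15$ sum to less than $1.452076$, and the rest sum to less than $10^{-6}$. Thus $\beta<0.42554$. Equation (24) gives $J<0.1564$, so $49J/4<1.916$. ∎

The small displacement along the squeezed axis in (18) is essential. Suppose a fixed number of identical copies have exactly $\psi=\pi/2$, the angle that maximizes the Fisher information. Then $b=0$, and (4) at $z=-1$ gives $\mathcal V\ge e^{-4m\kappa}$. Inequality (15) holds for any fixed $m$ whenever $Q\le\ln N$, so $Q\ge c\ln N$. Such probes therefore never reach Heisenberg scaling.

## 4. CONCLUSIONS

We have replaced the comparison of lower bounds in [7] by the accuracy that an optimal measurement attains. For one DSV mode, the phase-sensitive parameter enters through the factor $\sin^{-4}(\phi-\theta/2)$, and no orientation gives Heisenberg scaling. For two, three and four modes, the optimum over all Gaussian states misses that scaling by an iterated logarithm, with the sharp coefficient $3/32$. Five modes remove the divergence.

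Six identical DSV states reach a root-mean-square error below $1.385/N$, against the limit $1.376/N$ for arbitrary states. The best Gaussian value previously known to us was $1.414/N$, which used eight modes and determined the phase only modulo $\pi$ [11].

These results are asymptotic. In particular, the iterated logarithms settle the scaling but do not predict errors at laboratory photon numbers. We have assumed no loss and no entangled ancilla, and have allowed collective non-Gaussian measurements. The exact optimal constants for $m\ge5$ remain open.
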